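\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tl}{\widetilde{\lambda}^c_d}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Non-optimality of constant radii by a second moment]
{A second moment proof of the non-optimality of constant radii in high
dimensional continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\'er\'e and Marchand found the exponential rate, as the dimension grows, of
the critical intensity of a Boolean model with two radii $1$ and
$\rho\in(1,2)$. It follows from their theorem that constant radii do not
minimize the critical covered volume in high dimension. We give a short proof
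of this theorem by computing the first two moments of a number of chains of
balls. The proof rests on the parallelogram identity and on the transience of
simple random walk on $\Z^3$. It uses no branching process, no exploration and
no comparison with oriented percolation.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Fix a dimension $d\ge2$ and a non-zero finite measure $\nu$ on $(0,+\infty)$
with bounded support. For $\lambda>0$, the Boolean model $\Sigma(\lambda\nu)$ is
the union of the open Euclidean balls $B(c,r)$, where $(c,r)$ runs over a
Poisson point process on $\R^d\times(0,+\infty)$ with intensity
$\lambda\,dc\,\nu(dr)$. The model \emph{percolates} if it has an unbounded
connected component with positive probability. Components are open, so by
stationarity this amounts to asking that the origin lie in an unbounded
component with positive probability. General references are \cite{MR} for the
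model and \cite{LP} for Poisson processes.

Let $\lambda^c_d(\nu)$ be the infimum of the $\lambda$ for which
$\Sigma(\lambda\nu)$ percolates, and let $v_d$ be the volume of the unit ball.
The \emph{normalized critical intensity} and the \emph{critical covered volume}
are
\[
\tl(\nu)=\lambda_d^c(\nu)\int v_d(2r)^d\,\nu(dr)
\qquad\text{and}\qquad
c_d^c(\nu)=1-\exp\big(-2^{-d}\,\tl(\nu)\big).
\]
The latter is the fraction of space occupied by the balls at the threshold.
Neither quantity changes when $\nu$ is multiplied by a constant or when all the
radii are dilated.

\subsection*{Normalized critical intensity as a function of $\nu$.}
Meester, Roy and Sarkar \cite{MRS} showed that $\tl(\nu)$ does depend on $\nu$:
some mixtures of two radii have a larger value than $\delta_1$. In the other
direction, Gou\'er\'e \cite{G08} gave a positive lower bound depending on $d$
alone. Simulations, such as those of Quintanilla and Ziff \cite{QZ} in the
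plane, and heuristics, such as those of Dhar \cite{Dhar}, led to the conjecture
that Dirac masses are minimizers.

\subsection*{Normalized critical intensity in high dimension: one radius.}
Counting chains of balls gives $\tl(\delta_1)\ge1$ in every dimension; the
computation is recalled in Section~\ref{s:sub}. Penrose \cite{Penrose} proved
that $\tl(\delta_1)\to1$ as $d\to\infty$. Only the elementary inequality is
needed here.

\subsection*{Normalized critical intensity in high dimension: two radii.}
For $\rho>1$, put
\[
\mu_d=\delta_1+\rho^{-d}\delta_\rho
\qquad\text{and}\qquad
\kappa_\rho^c=\frac{2\sqrt\rho}{1+\rho}<1 .
\]
With these weights, the two kinds of balls have the same total volume per unit
of space. Our purpose is to give a simple proof of the main theorem of
\cite{GM16}.

\begin{theorem}[Gou\'er\'e and Marchand]\label{t:GM}
If $1<\rho<2$, then
\[
\lim_{d\to+\infty}\frac1d\ln\tl(\mu_d)=\ln\kappa_\rho^c .
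\]
\end{theorem}

The argument yields the following more precise statement at no extra cost.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for all $1<\rho\le2$ and all
$d\ge5$,
\[
(\kappa_\rho^c)^d\le\tl(\mu_d)\le C\,(\kappa_\rho^c)^d .
\]
\end{theorem}

As in \cite{GM16}, this disproves the conjecture.

\begin{corollary}\label{c:conj}
In every large enough dimension $d$, some probability measure $\nu$ satisfies
$c_d^c(\nu)<c_d^c(\delta_1)$.
\end{corollary}

Here is the idea of the upper bound. At normalized intensity
$2t(\kappa_\rho^c)^d$, a large ball meets on average $t\rho^{d/2}$ small balls,
and a small ball meets on average $t\rho^{-d/2}$ large ones. The product is
$t^2$, so alternating chains are numerous on average when $t$ is a large
constant. The difficulty is that the many small neighbours of a large ball
might all lead to the same few large balls. We therefore count only chains that
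turn by at most a right angle at each small ball. This loses a factor $2$ per
small ball. In exchange, once the two adjacent large balls are given, the
centre of the small ball is confined to a region whose volume is reduced by a
factor of order $2^{-d/2}$. For $\rho\le2$ this offsets the factor
$\rho^{d/2}$. Four coordinates are set aside to guide the chains along the
space-time trajectory of a random walk on $\Z^3$. Two independent trajectories
meet only a geometric number of times, and the second moment method applies
directly to chains of arbitrary length.

\medskip
We close the introduction with remarks on earlier work and on the statement.
\begin{itemize}
\item The proof in \cite{GM16} places centres in thin annuli and cones, compares
two generations of balls with a pruned branching process, and then builds
inductively a supercritical oriented percolation process on $\Z^2$. The paper
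\cite{GM18} extends this scheme to find the rate for all $\rho>1$, and shows that
the formula changes beyond $\rho=2$. Gou\'er\'e and Lab\'ey \cite{GL} prove the
sharper result $\tl(\mu_d)\sim2(\kappa_\rho^c)^d$ for fixed $\rho\in(1,2)$, even
for symmetric convex grains, using branching random walks and Klartag's central
limit theorem. We do not recover their constant $2$.
\item Several ideas below are borrowed. The lower bound is the Galton--Watson
bound of \cite{GM16}, written as a count of chains. Reserving a few coordinates,
on the scale $d^{-1/2}$, to obtain independence is done in \cite{Penrose,GM16}.
Our angle condition replaces the annuli and cones of \cite{GM16}, which also
select nearly orthogonal steps and produce the factor $2^{-d/2}$. Bounding a
second moment by the number of meetings of two oriented random walks is Kesten's
argument, presented by Cox and Durrett \cite{CD}; see also \cite{BPP} and, for
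directed polymers, \cite{Bolt}. Charbonneau and Michelen \cite{CM} recently
applied a second moment over directed walks to the vacant set of the Boolean
model. Our contribution is to combine Kesten's argument with the one-step bound
of Lemma~\ref{l:one}.
\item The constant is explicit: one may take $C=32000\pi^2$, and
Corollary~\ref{c:conj} holds for all $d\ge216$ (see Section~\ref{s:end}). We have
not tried to optimize these values.
\end{itemize}

\section{Proofs}

\subsection{Notations}
Throughout, $1<\rho\le2$, $d\ge5$, $R=1+\rho$ and $\kappa=\kappa_\rho^c$. Given
$t>0$, we study
\[
\Sigma=\Sigma(\lambda\mu_d),\qquad\text{where}\quad
\lambda=\frac{t\kappa^d}{v_d2^d}.
\]
Its normalized intensity $\lambda\int v_d(2r)^d\mu_d(dr)$ equals $2t\kappa^d$.
The centres of the balls of radius $1$ and of radius $\rho$ form independent
Poisson processes $\chi_1$ and $\chi_\rho$, with intensities
\begin{equation}\label{e:int}
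\lambda_1=\lambda=\frac{t\rho^{d/2}}{v_dR^d}
\qquad\text{and}\qquad
\lambda_\rho=\lambda\rho^{-d}=\frac{t\rho^{-d/2}}{v_dR^d}.
\end{equation}
Almost surely, each bounded set meets finitely many balls.

We use two classical facts. The first is Mecke's formula
\cite[Chapter~4]{LP}. If $\Pi$ is a Poisson process with constant intensity $c$
on a Euclidean space and $f\ge0$ is measurable, then the sum of $f$ over the
$k$-tuples of distinct points of $\Pi$ has expectation $c^k\int f$. Taking $k=2$
and adding the diagonal terms gives
\begin{equation}\label{e:mecke}
E\sum_{y,y'\in\Pi}f(y,y')=\iint f(y,y')\;c\,dy\,\big(c\,dy'+\delta_y(dy')\big).
\end{equation}
The second is P\'olya's theorem \cite{Polya}: the probability $q$ that simple
random walk on $\Z^3$ returns to its starting point satisfies $q<1$.

\subsection{Subcritical phase}\label{s:sub}

\begin{prop}\label{p:sub}
If $t<1/2$, then $\Sigma$ does not percolate.
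\end{prop}

\begin{proof}
Let $M_N$ be the number of sequences of $N$ distinct balls of $\Sigma$ in which
the first ball meets $B(0,1)$ and each ball meets the next. If the origin lies
in an unbounded component, then $M_N\ge1$ for all $N$. For $r,r'\in\{1,\rho\}$
we have $r+r'\le2\sqrt{rr'}/\kappa$. Hence, by Mecke's formula and with $r_0=1$,
\[
EM_N=\sum_{r_1,\dots,r_N\in\{1,\rho\}}\ \prod_{k=1}^N
\frac{\lambda v_d(r_{k-1}+r_k)^d}{r_k^d}
\le\sum_{r_1,\dots,r_N\in\{1,\rho\}}\ \prod_{k=1}^N
t\Big(\frac{r_{k-1}}{r_k}\Big)^{d/2}\le(2t)^N,
\]
since the last product telescopes to $t^Nr_N^{-d/2}$. Thus $P(M_N\ge1)\to0$.
\end{proof}

For the model $\Sigma(\lambda\delta_1)$, the same count gives
$EM_N=(\lambda v_d2^d)^N$, whence
\begin{equation}\label{e:dirac}
\tl(\delta_1)\ge1 .
\end{equation}

\subsection{Supercritical phase}

\subsubsection{Result}

\begin{prop}\label{p:super}
There is an absolute constant $t_0$ such that $\Sigma$ percolates whenever
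$t\ge t_0$.
\end{prop}

Write $\R^d=\R^4\times\R^n$ with $n=d-4$, and set
\[
\ell=\frac{R}{\sqrt{10d}},\qquad L=R\sqrt{1-1/d},\qquad V=v_nL^n,
\qquad\text{so that}\quad 10\ell^2+L^2=R^2 .
\]
For $u\in\Z^4$, the \emph{cell} $u$ is the set $\ell(u+[0,1)^4)\times\R^n$. Let
$Y_u$ and $X_u$ be the projections on $\R^n$ of the points of $\chi_1$ and of
$\chi_\rho$ in this cell. The cells are disjoint, so all the $Y_u$ and $X_u$ are
independent Poisson processes on $\R^n$. Their intensities are
$\alpha=\ell^4\lambda_1$ and $\beta=\ell^4\lambda_\rho$ respectively. By
\eqref{e:int},
\begin{equation}\label{e:ab}
\alpha V=s\rho^{d/2}\quad\text{and}\quad\beta V=s\rho^{-d/2},
\qquad\text{where}\quad s=t\,\frac{\ell^4V}{v_dR^d}.
\end{equation}
Since $v_n/v_d=d(d-2)/(4\pi^2)$ and $(1-1/d)^{n/2}\ge(1-1/d)^{d/2}\ge1/2$, we have
\begin{equation}\label{e:st}
s=t\,\frac{d-2}{400\pi^2d}\Big(1-\frac1d\Big)^{n/2}\ge\frac{3t}{4000\pi^2}.
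\end{equation}
It therefore suffices to prove percolation when $s$ exceeds an absolute
constant. We assume from now on that $s\ge1$.

\subsubsection{One step}

For $x,y,z\in\R^n$, let $h(x,y,z)=1$ if
\[
\|y-x\|<L,\qquad\|z-y\|<L\qquad\text{and}\qquad\langle y-x,z-y\rangle\ge0,
\]
and let $h(x,y,z)=0$ otherwise. The next lemma computes the mean number $m$ of
steps $(y,z)$ from $x$ through a cell. It also shows that adding one point of
each type to the cell, anywhere, changes this mean very little when $s$ is
large.

\begin{lemma}\label{l:one}
Set $m=s^2/2$. For all $x,y_0,z_0\in\R^n$,
\begin{align}
\iint h(x,y,z)\;\alpha\,dy\;\beta\,dz&=m,\label{e:free}\\
\iint h(x,y,z)\,\big(\alpha\,dy+\delta_{y_0}(dy)\big)
\big(\beta\,dz+\delta_{z_0}(dz)\big)&\le(1+12/s)\,m.\label{e:shared}
\end{align}
\end{lemma}

\begin{proof}
Use the variables $e=y-x$ and $e'=z-y$. The set $\{\|e\|<L,\ \|e'\|<L\}$ has
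measure $V^2$. By the symmetry $e'\mapsto-e'$, the condition
$\langle e,e'\rangle\ge0$ retains half of it. So the first integral equals
$\alpha\beta V^2/2=m$.

If $h(x,y,z)=1$, then
\[
\|2y-x-z\|^2=\|e-e'\|^2\le\|e\|^2+\|e'\|^2<2L^2 .
\]
In other words, $y$ lies within distance $L/\sqrt2$ of the midpoint of $x$ and
$z$. Consequently $\int h(x,y,z_0)\,dy\le2^{-n/2}V$. We also have
$\int h(x,y_0,z)\,dz\le V$ and $h\le1$. Expanding the left side of
\eqref{e:shared} into four terms and using \eqref{e:ab}, we bound it by
\[
m+2^{-n/2}\alpha V+\beta V+1=m+4s(\rho/2)^{d/2}+s\rho^{-d/2}+1\le m+6s,
\]
because $1<\rho\le2$ and $s\ge1$. Finally, $6s=12m/s$.
\end{proof}

\subsubsection{Several steps}

A \emph{route} of length $N$ is a sequence $\gamma=(u_0,\dots,u_N)$ in $\Z^4$
with $u_k=(k,S_k)$, where $S_0=0,S_1,\dots,S_N$ is a nearest-neighbour path in
$\Z^3$. There are $6^N$ routes of length $N$. For
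$\omega=(y_1,x_1,\dots,y_N,x_N)\in(\R^n)^{2N}$, and with $x_0=0$, put
\[
H(\omega)=\prod_{k=1}^Nh(x_{k-1},y_k,x_k).
\]
Let $Z_\gamma$ be the sum of $H(\omega)$ over all $\omega$ such that
$y_k\in Y_{u_k}$ and $x_k\in X_{u_k}$ for $1\le k\le N$.

\begin{lemma}\label{l:moments}
Let $\gamma,\gamma'$ be routes of length $N$, and let $I(\gamma,\gamma')$ be the
number of $k\in\{1,\dots,N\}$ such that $u_k=u'_k$. Then
\[
EZ_\gamma=m^N\qquad\text{and}\qquad
E(Z_\gamma Z_{\gamma'})\le m^{2N}(1+12/s)^{I(\gamma,\gamma')}.
\]
\end{lemma}

\begin{proof}
Write $\sigma(d\omega)=\prod_k\alpha\,dy_k\,\beta\,dx_k$. The $2N$ processes
entering $Z_\gamma$ are independent, so $EZ_\gamma=\int H\,d\sigma$. Integrating
out $(y_k,x_k)$ for $k=N,N-1,\dots,1$ with \eqref{e:free} gives
$\int H\,d\sigma=m^N$.

Both $u_k$ and $u'_k$ have first coordinate $k$. Hence the $2N$ pairs
$(Y_{u_k},Y_{u'_k})$ and $(X_{u_k},X_{u'_k})$ are independent. The two processes
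of a pair are equal if $u_k=u'_k$, and independent otherwise. Set
$\epsilon_k=1$ in the first case and $\epsilon_k=0$ in the second. Applying
\eqref{e:mecke} to each pair of equal processes, we get
\[
E(Z_\gamma Z_{\gamma'})=\int\sigma(d\omega)\,H(\omega)\int\prod_{k=1}^N
h(x'_{k-1},y'_k,x'_k)\big(\alpha\,dy'_k+\epsilon_k\delta_{y_k}(dy'_k)\big)
\big(\beta\,dx'_k+\epsilon_k\delta_{x_k}(dx'_k)\big),
\]
with $x'_0=0$. Fix $\omega$ and integrate out $(y'_k,x'_k)$ for
$k=N,N-1,\dots,1$. By Lemma~\ref{l:one}, the $k$-th integration contributes at
most $(1+12/s)^{\epsilon_k}m$, whatever the value of $x'_{k-1}$. The inner
integral is thus at most $m^N(1+12/s)^{I(\gamma,\gamma')}$, and the outer one
contributes another factor $m^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:super}]
Choose an absolute constant $s_0\ge1$ with $q(1+12/s_0)<1$, and let
$t_0=4000\pi^2s_0/3$. If $t\ge t_0$, then $s\ge s_0$ by \eqref{e:st}.

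Let $S$ and $S'$ be independent simple random walks on $\Z^3$ started at $0$,
and let $I$ be the number of $k\ge1$ with $S_k=S'_k$. The process
$(S_k-S'_k)_{k\ge0}$ has the law of $(S_{2k})_{k\ge0}$, and $S$ can visit $0$
only at even times. So $I$ is distributed as the number of returns of $S$ to
$0$, that is, $P(I=j)=(1-q)q^j$ for $j\ge0$. Therefore
\[
K:=E\big((1+12/s_0)^I\big)<+\infty .
\]
Let $W_N$ be the average of $Z_\gamma$ over the routes of length $N$.
Lemma~\ref{l:moments} gives $EW_N=m^N$ and $EW_N^2\le Km^{2N}$. By the
Cauchy--Schwarz inequality,
\[
P(W_N>0)\ge\frac{(EW_N)^2}{EW_N^2}\ge\frac1K .
\]
The events $\{W_N>0\}$ decrease with $N$, so they all occur with probability at
least $1/K$.

It remains to return to $\R^d$. Suppose that $W_N>0$, and pick a route $\gamma$
and a term $\omega$ of $Z_\gamma$ with $H(\omega)=1$. The points $y_k$ and $x_k$
are the projections of points $\hat y_k\in\chi_1$ and $\hat x_k\in\chi_\rho$ of
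the cell $u_k$, and the origin belongs to the cell $u_0$. Take two consecutive
terms of the sequence $0,\hat y_1,\hat x_1,\dots,\hat y_N,\hat x_N$. They lie in
the same cell or in successive cells of the route, so their first four
coordinates contribute at most $(4+4+1+1)\ell^2$ to their squared distance. The
other coordinates contribute less than $L^2$. Their distance is thus less than
$R=1+\rho$, and each of the balls
\[
B(0,\rho),\ B(\hat y_1,1),\ B(\hat x_1,\rho),\ \dots,\ B(\hat y_N,1),\
B(\hat x_N,\rho)
\]
meets the next. The first coordinate of $\hat x_N$ is at least $N\ell$. Only
finitely many balls of $\Sigma$ meet $B(0,\rho)$, so if $W_N>0$ for all $N$, one
of them lies in an unbounded component of $\Sigma$.
\end{proof}

\subsection{Proof of Theorems \ref{t:GM} and \ref{t:main} and of Corollary
\ref{c:conj}}\label{s:end}

The normalized intensity of $\Sigma$ is $2t\kappa^d$, so
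Propositions~\ref{p:sub} and~\ref{p:super} give
\[
\kappa^d\le\tl(\mu_d)\le2t_0\,\kappa^d .
\]
This is Theorem~\ref{t:main} with $C=2t_0$. Theorem~\ref{t:GM} follows by taking
logarithms and dividing by $d$. Since $\kappa<1$, for large $d$ we have
$C\kappa^d<1$, and then $\tl(\mu_d)<\tl(\delta_1)$ by \eqref{e:dirac}. Dividing
$\mu_d$ by its total mass proves Corollary~\ref{c:conj}. \qed

\medskip
The numerical values in the introduction come from $q=0.3405\ldots<1/2$
\cite[Section~5.9]{Finch}. This allows $s_0=12$, and hence
$C=32000\pi^2<3.2\cdot10^5$. For $\rho=2$ we have $\kappa^2=8/9$, and
$(9/8)^{108}>3.2\cdot10^5$, so $C\kappa^d<1$ for all $d\ge216$.

\begin{thebibliography}{99}

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres.
Unpredictable paths and percolation.
\emph{Ann. Probab.} 26 (1998), 1198--1211.

\bibitem{Bolt} E.~Bolthausen.
A note on the diffusion of directed polymers in a random environment.
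\emph{Comm. Math. Phys.} 123 (1989), 529--534.

\bibitem{CM} P.~Charbonneau and M.~Michelen.
On the critical value of void percolation in high dimensions.
arXiv:2611.07196 (2026).

\bibitem{CD} J.~T.~Cox and R.~Durrett.
Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas.
\emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983), 151--162.

\bibitem{Dhar} D.~Dhar.
On the critical density for continuum percolation of spheres of variable radii.
\emph{Physica A} 242 (1997), 341--346.

\bibitem{Finch} S.~R.~Finch.
\emph{Mathematical Constants}. Cambridge University Press, 2003.

\bibitem{G08} J.-B.~Gou\'er\'e.
Subcritical regimes in the Poisson Boolean model of continuum percolation.
\emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{GL} J.-B.~Gou\'er\'e and F.~Lab\'ey.
Percolation in the Boolean model with convex grains in high dimension.
arXiv:2012.04370 (2020).

\bibitem{GM16} J.-B.~Gou\'er\'e and R.~Marchand.
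Nonoptimality of constant radii in high dimensional continuum percolation.
\emph{Ann. Probab.} 44 (2016), 307--323. arXiv:1409.7331.

\bibitem{GM18} J.-B.~Gou\'er\'e and R.~Marchand.
Continuum percolation in high dimensions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1778--1804.
arXiv:1108.6133.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{MR} R.~Meester and R.~Roy.
\emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{MRS} R.~Meester, R.~Roy and A.~Sarkar.
Nonuniversality and continuity of the critical covered volume fraction in
continuum percolation.
\emph{J. Statist. Phys.} 75 (1994), 123--134.

\bibitem{Penrose} M.~D.~Penrose.
Continuum percolation and Euclidean minimal spanning trees in high dimensions.
\emph{Ann. Appl. Probab.} 6 (1996), 528--544.

\bibitem{Polya} G.~P\'olya.
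\"Uber eine Aufgabe der Wahrscheinlichkeitsrechnung betreffend die Irrfahrt im
Stra\ss ennetz.
\emph{Math. Ann.} 84 (1921), 149--160.

\bibitem{QZ} J.~A.~Quintanilla and R.~M.~Ziff.
Asymmetry in the percolation thresholds of fully penetrable disks with two
different radii.
\emph{Phys. Rev. E} 76 (2007), 051115.

\end{thebibliography}

\end{document}
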